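\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theor]{Definition}

\title[Inequalities for positive representations]{Polynomial inequalities for Hitchin and $\Theta$-positive representations over real closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
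Flamm characterized Hitchin representations of a closed surface group over a real closed field by a positive limit map, and Flamm--Tholozan--Wang--Zhang extended this to all $\Theta$-positive structures. We show that the limit map can be replaced by one tuple of at most $16g+4$ translates of a single flag, and also by one system of strict polynomial inequalities. In particular, the $\Theta$-positive representations form a basic semi-algebraic set. For the Hitchin component of a split adjoint group $G$, the least possible number of inequalities is exactly $(2g-2)\dim G$, and this number is attained by conjugation-invariant functions. As a step in the proof, we establish the ``positive is generic'' conjecture of Flamm--Tholozan--Wang--Zhang.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed oriented surface of genus $g\geq 2$ with fundamental group $\Gamma$. We fix a hyperbolic metric on $S$, so that $\Gamma$ acts on the circle $\partial\mathbb H^2$. Hitchin components are semi-algebraic sets. They therefore have points over every real closed field $\F\supseteq\R$, and these points make up their real spectrum compactification \cite{BIPP}. The definition as a connected component gives no direct way to recognize such a point.

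Flamm \cite{Fla} solved this problem for $\PSL(n)$. She proved that a representation $\Gamma\to\PSL(n,\F)$ is $\PGL(n,\F)$-conjugate to a point of the $\F$-extension of the Hitchin component if and only if it has an equivariant positive limit map.

More generally, let $G$ be a simple real algebraic group of adjoint type with a $\Theta$-positive structure in the sense of Guichard--Wienhard \cite{GW}. Let $\Fl$ be the corresponding flag variety and $\nu$ the number of positive restricted roots. The first example is $G=\PGL(n)$ with the variety of full flags.

\begin{dfn}
A map from a subset of $\partial\mathbb H^2$ to $\Fl(\F)$ is \emph{positive} if it sends cyclically ordered tuples to positive tuples. A representation $\rho\colon\Gamma\to G(\F)$ is \emph{positive} if some non-empty $\Gamma$-invariant subset of $\partial\mathbb H^2$ admits a $\rho$-equivariant positive map. We write $\Pos\subseteq\Hom(\Gamma,G(\R))$ for the set of real positive representations.
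\end{dfn}

The set $\Pos$ is a union of connected components \cite{GLW,BGLPW,FTWZ}. For split $G$ and the full flag variety it consists of the $G(\R)$-conjugates of Hitchin representations \cite[Theorem~1.15]{FG}. Flamm--Tholozan--Wang--Zhang \cite{FTWZ} recently extended Flamm's theorem to all $\Theta$-positive structures: the positive representations into $G(\F)$ form the $\F$-extension of $\Pos$. They also show that the limit map can always be defined on all fixed points of non-trivial elements of $\Gamma$, as it is in \cite{Fla}.

Thus positivity is expressed by some Boolean combination of polynomial sign conditions. One may ask whether a single system of inequalities suffices, and how many are needed. The first question has content, since a union of components of a real variety is in general not defined by such a system. Our main result answers it for all $\Theta$-positive structures.

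\begin{theor}\label{thmA}
There are a cyclically ordered set $T\subset\Gamma$ with $|T|\leq 16g+4$, depending only on $S$, elements $\gamma_1,\dots,\gamma_k\in\Gamma$, and regular functions $f_1,\dots,f_s$ on $\Hom(\Gamma,G)$ with $s\leq(16g+2)\nu$, that have the following property. For every real closed field $\F\supseteq\R$ and every $\rho\colon\Gamma\to G(\F)$, the following are equivalent.
\begin{enumerate}
\item $\rho$ lies in the $\F$-extension of $\Pos$.
\item $\rho$ is positive.
\item For some flag $x\in\Fl(\F)$, the tuple $(\rho(t)x)_{t\in T}$ is positive.
\item For every flag $x\in\Fl(\F)$, there is an $i$ such that $(\rho(t\gamma_i)x)_{t\in T}$ is positive.
\item $f_1(\rho)>0,\dots,f_s(\rho)>0$.
\end{enumerate}
\end{theor}

The equivalence of (1) and (2) is the theorem of \cite{Fla,FTWZ}; conditions (3)--(5) are the new part. Condition (4) may be checked on any one flag, so it decides positivity without computing an eigenvector. For Hitchin components we also answer the second question.

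\begin{theor}\label{thmB}
Let $G$ be split, let $\Fl$ be its full flag variety, and set $d=(2g-2)\dim G$.
\begin{enumerate}
\item In Theorem~\ref{thmA} one can take $s=d$, with all $f_j$ invariant under conjugation.
\item The set $\Pos$ is not a Boolean combination of sign conditions on fewer than $d$ regular functions on $\Hom(\Gamma,G)$, invariant or not.
\end{enumerate}
\end{theor}

For $\PGL(n)$ the optimal number is thus $(2g-2)(n^2-1)$. If $n$ is even and one only considers representations into $\PSL(n,\R)$, it lies between $d-2g$ and $d$, because this subgroup is defined by one inequality. For $n=2$ the lower end is $4g-6$. This is the number of trace inequalities with which Komori \cite{Kom} recognizes Fuchsian representations into $\SL(2,\R)$.

We do not determine the least number of inequalities for the other $\Theta$-positive structures, and our proof gives no formulas for the $f_j$. Invariance cannot be required in general. Indeed, the sum of two Fuchsian representations into $\SL(2,\R)$ with the same orientation is positive in $\mathrm{Sp}(4,\R)$. It is $\mathrm{Sp}(4,\C)$-conjugate to a real representation with Toledo invariant zero.

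Conditions (4) and (5) rest on a statement about flags.

\begin{theor}\label{thmC}
Let $(x_1,\dots,x_k)$ be a positive tuple in $\Fl(\F)$. For $i\in\Z/k\Z$, let $V_i$ be the diamond with extremities $x_i,x_{i+1}$ that contains the other $x_j$. Then every flag $y\in\Fl(\F)$ lies in all but at most $2\cdot3^\nu$ of the $V_i$. In particular, if $k>2\cdot 3^\nu$, then $y$ is transverse to some $x_i$.
\end{theor}

The last assertion is the $PG$-condition (``positive is generic''), conjectured in \cite[\S1]{FTWZ} for all $\Theta$-positive structures. It is proved there for Hermitian groups of tube type and, using work of Saldanha--Shapiro--Shapiro \cite{SSS}, for the full flag varieties of types $A$, $B$, $C$ and $G_2$.

\subsection*{Applications}
Theorem~\ref{thmC} removes the $PG$-hypothesis from the conditional results of \cite{FTWZ}. For instance, every framing of a positive representation of a non-cocompact lattice is positive.

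For $\PGL(n)$, lines can replace flags. Call a map from a subset of $\partial\mathbb H^2$ to $\mathbb P(\F^n)$ \emph{convex} if the image of every cyclically ordered tuple has a lift $(v_1,\dots,v_l)$ such that the determinants $\det(v_{j_1},\dots,v_{j_n})$, $j_1<\dots<j_n$, are non-zero and of one sign.

\begin{corol}\label{corConvex}
A representation $\rho\colon\Gamma\to\PGL(n,\F)$ is positive if and only if some non-empty invariant subset of $\partial\mathbb H^2$ admits a $\rho$-equivariant convex map to $\mathbb P(\F^n)$.
\end{corol}

For $\F=\R$ and continuous maps on the whole circle, this is the theorem of Labourie \cite{Lab} and Guichard \cite{Gui}.

\subsection*{Methods}
We prove Theorem~\ref{thmC} by moving $y$ along a chain of at most $\nu$ photons, which are the circles in $\Fl$ studied in \cite{BGLPW}. A monotonicity argument shows that each step at most triples the number of exceptional indices. To obtain (3), we cut $S$ along one curve and glue positive tuples along trees. This is a variant of the cutting and gluing in \cite{FG,BD,FTWZ}.

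For (5) we use the fan criterion of Br\"ocker and Scheiderer, which requires us to treat several orderings of one field at once. The difficulty is that the limit map depends on the ordering and is not defined over the field. Theorem~\ref{thmC} supplies a flag that is defined over the field and satisfies (3) for all the given orderings. The lower bound uses coordinates in the style of \cite{FG,BD} and compares signs along the orthants of a torus.

\subsection*{Organization}
Sections~\ref{secRAG} and~\ref{secPos} contain the background and a criterion for membership in the positive semigroup. Theorem~\ref{thmC} is proved in Section~\ref{secPG}. Section~\ref{secTest} treats conditions (3) and (4), and Section~\ref{secMain} completes the proof of Theorem~\ref{thmA}. Theorem~\ref{thmB} is proved in Section~\ref{secHit} and Corollary~\ref{corConvex} in Section~\ref{secApp}.

\section{Real algebraic geometry}\label{secRAG}

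We write $C_\F$ for the $\F$-extension of a real semi-algebraic set $C$. By the Tarski--Seidenberg principle \cite[Chapter~5]{BCR}, a first-order statement with real parameters that holds over $\R$ holds over $\F$. We refer to this as \emph{transfer}.

For an ordering $\omega$ of a field $K$, let $K_\omega$ be the real closure. Let $Z$ be a real algebraic set, $Y\subseteq Z$ an irreducible algebraic subset, and $K=\R(Y)$. We say that an ordering $\omega$ of $K$ \emph{lies in} a semi-algebraic set $C\subseteq Z$ if the generic point of $Y$ belongs to $C_{K_\omega}$. In that case $C\cap Y$ is Zariski dense in $Y$, so $\dim Y\leq\dim C$.

We identify an ordering with its sign homomorphism $K^\times\to\{\pm1\}$. A \emph{fan} is a non-empty finite set $\Phi$ of orderings that contains the product of any three of its members. It is an affine space over $\Z/2\Z$, on which the sign of each $f\in K^\times$ is an affine function. Hence $s$ conditions $f_j>0$ define a subset of $\Phi$ that is empty or an affine subspace of codimension at most $s$.

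\begin{theor}[Br\"ocker, Scheiderer; see \cite{Bro,Sch} and {\cite[Chapters V, VI]{ABR}}]\label{thmBS}
Let $Z$ be a real algebraic set.
\begin{enumerate}
\item For irreducible $Y\subseteq Z$, every fan of $\R(Y)$ has at most $2^{\dim Y}$ elements.
\item Let $C$ be a union of connected components of $Z$, and let $s\geq1$. Suppose that for every irreducible $Y\subseteq Z$ and every fan $\Phi$ of $\R(Y)$, the set of orderings of $\Phi$ lying in $C$ is empty or an affine subspace of codimension at most $s$. Then $C=\{f_1>0,\dots,f_s>0\}$ for some polynomial functions $f_j$ on $Z$.
\end{enumerate}
\end{theor}

Part (2) is the generation formula \cite[Chapter~V, \S1]{ABR}. Its hypothesis on the boundary of $C$ holds because this boundary is empty.

\section{Positivity}\label{secPos}

\subsection{Diamonds and positive tuples}
Let $A\subset G$ be a maximal $\R$-split torus, with restricted roots $\Sigma$, positive roots $\Sigma^+$ and simple roots $\Delta\supseteq\Theta$. As $G$ is adjoint, $\Delta$ is a basis of the character lattice of $A$. Let $P$ and $P^-$ be the opposite standard parabolic subgroups attached to $\Theta$. Let $U$ be the unipotent radical of $P$, let $L=P\cap P^-$, and let $\Fl=G/P$. We write $\Omega_x$ for the set of flags transverse to $x$.

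We use the following facts from \cite{GW} and \cite[Sections 2 and 3]{GLW}.

\begin{enumerate}[label=(P\arabic*)]
\item The system $\Sigma$ is reduced, and $\dim\mathfrak g_\alpha=1$ for $\alpha\in\Theta$. The groups $P$ and $P^-$ are conjugate. We denote by $a,b\in\Fl$ the flags they stabilize, so that $u\mapsto ub$ is an isomorphism $U\to\Omega_a$.
\item There is an open subsemigroup $N\subset U(\R)$, homeomorphic to a Euclidean space, such that $Nb$ is a connected component of $\Omega_a\cap\Omega_b$. It is normalized by the identity component of $L(\R)$, and $\overline N\cap\overline N^{-1}=\{1\}$.
\item The images of $N$ under the automorphisms of $G$ preserving $P$ and $P^-$ are the \emph{positive semigroups}. There are $2^{|\Theta|}$ of them. They are pairwise disjoint and are permuted by inversion. For such an $N'$ and $h\in G(\R)$, the set $hN'b$ is a \emph{diamond} with \emph{extremities} $ha,hb$, and $hN'^{-1}b$ is the \emph{opposite} diamond. These notions are symmetric in the two extremities. Flags in opposite diamonds are transverse.
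\item A tuple $(x_0,\dots,x_k)$, $k\geq2$, is \emph{positive} if the following holds after moving $x_0$ to $a$: one has $x_j=n_jb$ with $n_j\in U(\R)$ for $j\geq1$, and the \emph{increments} $n_j^{-1}n_{j+1}$ all lie in one positive semigroup. Positivity is preserved by dihedral permutations and by passing to subtuples of length at least three.
\item Let $(x,x',y',y)$ be positive. Let $V'$ be the diamond with extremities $x',y'$ opposite to the one containing $x,y$. Then $\overline{V'}$ lies in the diamond with extremities $x,y$ containing $x',y'$.
\end{enumerate}

These notions are semi-algebraic and so make sense over $\F$. For $\alpha\in\Theta$, choose $0\neq e_\alpha\in\mathfrak g_\alpha$, and let $\chi_\alpha(u)$ be the coefficient of $e_\alpha$ in $\log u$. Since $\alpha$ is simple, $\chi_\alpha$ is a homomorphism from $U$ to the additive group.

\begin{lem}\label{lemSigns}
Each $\chi_\alpha$ has a constant non-zero sign on each positive semigroup. These signs determine the semigroup, and $A(\R)$ permutes the positive semigroups transitively.
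\end{lem}

\begin{proof}
Let $N'$ be a positive semigroup and $u\in N'$. Conjugate $u$ by elements $h$ of the identity component of $A(\R)$, with $\alpha(h)$ fixed and all other simple roots tending to $0$. In the limit we find $\exp(\tau\chi_\alpha(u)e_\alpha)\in\overline{N'}$ for every $\tau>0$. By (P2), $\chi_\alpha$ cannot take both signs on $N'$. It has no zero on $N'$ either, because $\chi_\alpha$ is an open map and $N'$ is open.

Conjugation by $h\in A(\R)$ multiplies $\chi_\alpha$ by $\alpha(h)$. So the conjugates of $N$ realize all $2^{|\Theta|}$ sign patterns, and by (P3) there are no further positive semigroups.
\end{proof}

We choose the $e_\alpha$ so that $\chi_\alpha>0$ on $N$.

\begin{lem}[Gluing]\label{lemGlue}
Let $p\neq q$ be points of the circle. Let $D_1,D_2$ be sets that contain $p,q$ and lie in the two different closed arcs bounded by $p,q$. Suppose that $\xi\colon D_1\cup D_2\to\Fl(\F)$ is positive on $D_1$, on $D_2$, and on $\{p,p_1,q,p_2\}$ for some $p_i\in D_i\setminus\{p,q\}$. Then $\xi$ is positive.
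\end{lem}

\begin{proof}
We may assume that the sets are finite and that $\xi(p)=a$. List the points in order starting from $p$. The increments along $D_i$ lie in one positive semigroup $N_i$. The quadruple has one increment in $N_1$ and one in $N_2$, so $N_1=N_2$.
\end{proof}

Let $\xi$ be a positive map on a set $D$ with $|D|\geq3$, and let $I$ be a closed arc with distinct endpoints in $D$. We define a diamond $V(I)$ whose extremities are the images of these endpoints. It is the one that contains the images of the points of $D$ interior to $I$; equivalently, it is opposite to the one containing $\xi(D\setminus I)$.

\begin{lem}\label{lemArcs}
\begin{enumerate}
\item If $I\subseteq I'$, then $V(I)\subseteq V(I')$. If $I$ lies in the interior of $I'$, then $\overline{V(I)}\subset V(I')$.
\item If $I_1,\dots,I_k$, $k\geq 3$, are disjoint and cyclically ordered, and $x_j\in V(I_j)$, then $(x_1,\dots,x_k)$ is positive.
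\item If $h\in G(\F)$ maps the closure of a diamond $V$ into $V$, then $h$ fixes a flag in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Remove from $D$ the points interior to $I$. By Lemma~\ref{lemGlue}, we may then insert any flag of $V(I)$ between the endpoints of $I$ and keep positivity. This gives (2) and the first half of (1). The second half is (P5).

Over $\R$, the diamond $V$ is a Euclidean space and $h\overline V$ is a compact subset of it. So (3) follows from Brouwer's theorem, and then over $\F$ by transfer.
\end{proof}

\subsection{Photons and a criterion for the positive semigroup}
For $\alpha\in\Delta$, let $\sigma_\alpha\in G(\R)$ represent the simple reflection. If $\alpha\notin\Theta$, then $\sigma_\alpha a=a$. If $\alpha\in\Theta$, put
\[ y_\alpha(\tau)=\exp(\tau e_\alpha)\sigma_\alpha a,\qquad y_\alpha(\infty)=a. \]
This is the orbit of $a$ under the copy of $\SL(2)$ attached to $\alpha$. Its real points form a circle, called a photon.

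\begin{lem}\label{lemPhoton}
For $\alpha\in\Theta$, $n\in U$ and $\tau\neq\infty$, the flag $nb$ is transverse to $y_\alpha(\tau)$ if and only if $\chi_\alpha(n)\neq\tau$.
\end{lem}

\begin{proof}
Write $\exp(-\tau e_\alpha)n=n'\exp(\tau'e_\alpha)$, with $\tau'=\chi_\alpha(n)-\tau$ and $n'\in\ker\chi_\alpha$. The reflection in $\alpha$ permutes $\Sigma^+\setminus\{\alpha\}$, so $n'$ fixes $\sigma_\alpha a$. The question is therefore whether $b$ is transverse to $y_\alpha(-\tau')$.

If $\tau'\neq0$, a computation in $\SL(2)$ gives $y_\alpha(-\tau')\in\exp(\mathfrak g_{-\alpha})a\subset\Omega_b$. If $\tau'=0$, this flag is fixed by $\exp(\mathfrak g_{-\alpha})$, which acts freely on $\Omega_b$.
\end{proof}

The next statement is an analogue of Sylvester's criterion for positive definite matrices. For split groups it is a form of the total positivity criteria of \cite{FZ}.

\begin{propo}\label{propSylv}
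There are a Zariski open subset $U^\circ\subset U$ and at most $\nu$ regular functions $t_j$ on $U^\circ$, all defined over $\R$, such that
\[ N=\{u\in U^\circ(\R)\mid t_j(u)>0\text{ for all }j\}. \]
\end{propo}

\begin{proof}
Let $w$ be the shortest element of the Weyl group with $wa=b$. Choose a reduced expression for $w$, with simple roots $\alpha_1,\dots,\alpha_l$, $l\leq\nu$. Set $w_j=\sigma_{\alpha_1}\cdots\sigma_{\alpha_j}$ and $\beta_j=w_{j-1}\alpha_j$. The $\beta_j$ are exactly the roots of $U$. So every $u\in U$ is uniquely a product $u_1\cdots u_l$ with $u_j\in\exp(\mathfrak g_{\beta_j})$.

Put $y_j=uw_ja$, so that $y_0=a$ and $y_l=ub$. Let $U^\circ$ be the set of $u$ for which every $y_j$ is transverse to $b$.

For $i>j$ the root $w_j^{-1}\beta_i$ is positive, so $u_i$ fixes $w_ja$. With $h_j=u_1\cdots u_{j-1}w_{j-1}$ we thus have
\[ y_{j-1}=h_ja,\qquad y_j=h_j(w_{j-1}^{-1}u_jw_{j-1})\sigma_{\alpha_j}a. \]
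If $\alpha_j\notin\Theta$, then $y_j=y_{j-1}$. If $\alpha_j\in\Theta$, then $y_j=h_jy_{\alpha_j}(\tau_j)$, where $\tau_j$ is a linear coordinate for $u_j$. In this case, where $y_{j-1}$ is transverse to $b$, we can write $h_j^{-1}b=n_jb$ with $n_j\in U$ a regular function of $u_1,\dots,u_{j-1}$. By Lemma~\ref{lemPhoton}, $y_j$ is transverse to $b$ exactly when
\[ t_j:=\tau_j-\chi_{\alpha_j}(n_j)\neq0. \]
This change of variables is triangular. Hence the $t_j$ with $\alpha_j\in\Theta$, together with the remaining $u_j$, identify $U^\circ(\R)$ with a product of copies of $\R^\times$ and of vector spaces. The components of $U^\circ(\R)$ are therefore given by the signs of the $t_j$.

We claim that $N\subset U^\circ(\R)$. Let $u\in N$ and $x=u^{-1}b$. We must show that each $w_ja$ is transverse to $x$. Some one-parameter subgroup of $A(\R)$ attracts a dense open set of flags to $w_ja$. Since $Nb$ is open and invariant under this subgroup, $w_ja\in\overline{Nb}$. Now choose $x',x''$ such that $(a,x',x,x'',b)$ is positive. By (P5), $\overline{Nb}$ lies in the diamond with extremities $x',x''$ opposite to the one containing $x$. The claim follows from (P3).

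By (P2), $N$ is a connected component of $\{u\mid ub\in\Omega_b\}$, and this set contains $U^\circ(\R)$. So $N$ is a component of $U^\circ(\R)$. Replacing some $t_j$ by $-t_j$ finishes the proof.
\end{proof}

\section{Positive tuples are generic}\label{secPG}

\begin{proof}[Proof of Theorem~\ref{thmC}]
For fixed $k$ the statement is first-order, so we may assume $\F=\R$. Call an index $i$ \emph{good} for $y$ if $y\in V_i$. All but two indices are good for $x_1$.

Call a pair of flags \emph{adjacent} if it is a $G(\R)$-translate of $(a,\sigma_\alpha a)$ for some $\alpha\in\Theta$. By the Bruhat decomposition, any flag is reached from $x_1$ in at most $\nu$ adjacent steps. It therefore suffices to prove the following. Let $(y,y')$ be adjacent, and let $B$ be a non-empty set of indices outside which every index is good for $y$. Then there is a set $B'\supseteq B$ with $|B'|\leq3|B|$ outside which every index is good for $y'$.

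The complement of $B$ consists of at most $|B|$ runs of consecutive indices. Fix a run $i,\dots,j$. We show that at most two of its indices fail to be good for $y'$.

\smallskip
\emph{The tuple $(y,x_i,\dots,x_{j+1})$ is positive.} If $i=j$, this holds because $y\in V_i$. Otherwise, let $l-1$ and $l$ belong to the run. Normalize so that $x_l=a$, $x_{l-1}=b$ and $x_{l+1}=nb$ with $n\in N$. Then
\[ V_{l-1}=Nb,\qquad V_l=nN^{-1}b. \]
Hence $y=ub$ with $u\in N$ and $u^{-1}n\in N$. This says that $(x_l,x_{l-1},y,x_{l+1})$ is positive, and so is $(y,x_{l-1},x_l,x_{l+1})$. Consequently, once $y$ is moved to $a$, any two consecutive increments of $x_i,\dots,x_{j+1}$ lie in the same positive semigroup. All of them therefore do.

\smallskip
\emph{Moving along the photon.} Now normalize so that $(y,y')=(y_\alpha(\infty),y_\alpha(0))$, and write $x_l=n_lb$ for $i\leq l\leq j+1$. By the previous step and Lemma~\ref{lemSigns}, the numbers $\tau_l=\chi_\alpha(n_l)$ are strictly monotone in $l$. So for all but at most two $l$ in the run, $\tau_l$ and $\tau_{l+1}$ are non-zero and of the same sign.

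For such an $l$, one of the two arcs of the photon from $y$ to $y'$ avoids the parameters $\tau_l$ and $\tau_{l+1}$. By Lemma~\ref{lemPhoton}, this arc lies in $\Omega_{x_l}\cap\Omega_{x_{l+1}}$. The diamond $V_l$ is a connected component of this set and contains $y$. Hence $y'\in V_l$.
\end{proof}

\section{A finite test for positivity}\label{secTest}

\subsection{Cutting the surface}\label{ssCut}
Fix an oriented non-separating simple closed geodesic on $S$. We call its oriented lifts to $\mathbb H^2$ \emph{axes}, and the closures of the components of their complement \emph{regions}. Let $E\subset\partial\mathbb H^2$ be the set of endpoints of axes.

Cut $S$ along this geodesic, and then along $2g-1$ disjoint geodesic arcs orthogonal to the boundary, so as to obtain a disc. The lifts of the disc tile $\mathbb H^2$ by right-angled polygons, and $\Gamma$ acts transitively on the tiles. Each tile has $m=4g-2$ sides on axes. They alternate with $m$ other sides, which we call \emph{seams}. The tiles of a region, joined along seams, form a tree. The regions, joined along axes, form a tree as well.

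Fix a tile $Q$, with axes $\lambda_1,\dots,\lambda_m$ in cyclic order. Let $\lambda_{m+1}\neq\lambda_1$ be an axis of the region on the other side of $\lambda_1$. Let $c$ generate the stabilizer of $\lambda_1$ and translate in its direction. Its attracting and repelling points $c^+,c^-$ lie in different $\Gamma$-orbits, and $E=\Gamma\{c^+,c^-\}$.

\begin{lem}\label{lemTree}
An equivariant map $\xi\colon E\to\Fl(\F)$ that is positive on the endpoints of $\lambda_1,\dots,\lambda_{m+1}$ is positive.
\end{lem}

\begin{proof}
For a tile or a region $R$, let $E(R)$ be the set of endpoints of its axes. By equivariance, $\xi$ is positive on $E(Q')$ for every tile $Q'$.

We first prove positivity on $E(R)$ for a region $R$, by induction over finite subtrees of tiles. Suppose that $Q'$ is added across a seam joining two axes. Let $p,q$ be the endpoints of these axes on the side of $Q'$. The points already treated lie in one closed arc bounded by $p,q$, and the new points lie in the other. The set $E(Q')$ contains $p$, $q$, an old point different from these, and all new points. So Lemma~\ref{lemGlue} applies.

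We then use induction over finite subtrees of regions. Suppose that a region is added across an axis $\gamma\lambda_1$. The old and the new points lie on opposite sides of this axis. The endpoints of $\gamma\lambda_1$, together with one endpoint each of $\gamma\lambda_2$ and $\gamma\lambda_{m+1}$, give the quadruple required in Lemma~\ref{lemGlue}.
\end{proof}

\subsection{The set $T$}
Choose $\delta_j\in\Gamma$ with $\delta_j\lambda_1=\lambda_j$ for $1\leq j\leq m+1$, and $\delta_1=1$. Fix a point $o\in\partial\mathbb H^2$ with trivial stabilizer. Choose closed arcs $I^\pm$, with endpoints in $\Gamma o$ and with $c^\pm$ in their interiors, so small that the $2m+2$ arcs $\delta_jI^\pm$ are disjoint. Let $D_0$ be the set of the four endpoints of $I^+$ and $I^-$. Define $T\subset\Gamma$ by
\[ To=cD_0\cup c^{-1}D_0\cup\delta_1D_0\cup\dots\cup\delta_{m+1}D_0, \]
and give $T$ the cyclic order of $To$. Then $|T|\leq4(m+3)=16g+4$. We say that a flag $x$ \emph{passes the test} for $\rho$ if $(\rho(t)x)_{t\in T}$ is positive.

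\begin{propo}\label{propTest}
A representation $\rho\colon\Gamma\to G(\F)$ is positive if and only if some flag passes the test. In that case there is an equivariant positive map $E\to\Fl(\F)$.
\end{propo}

\begin{proof}
Suppose that $\rho$ has an equivariant positive map on an invariant set $D$. This set is dense, since $\Gamma$ acts minimally on the circle. Take an arc $I$ around $o$, with endpoints in $D$, such that the arcs $tI$, $t\in T$, are disjoint. If $x\in V(I)$, then $\rho(t)x\in V(tI)$. So by Lemma~\ref{lemArcs}(2),
\begin{equation}\label{eqPass}
\text{every flag in $V(I)$ passes the test.}
\end{equation}

Conversely, let $x$ pass the test, and form diamonds with respect to the positive map $to\mapsto\rho(t)x$ on $To$. For $\gamma\in\{c^{\pm1},\delta_1,\dots,\delta_{m+1}\}$, the element $\rho(\gamma)$ sends the four flags of $D_0$ to those of $\gamma D_0$. Therefore
\[ \rho(\gamma)V(I^\pm)=V(\gamma I^\pm). \]
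The arc $c^{\pm1}I^\pm$ lies in the interior of $I^\pm$. By Lemma~\ref{lemArcs}(1) and (3), $\rho(c)$ fixes flags $x^+\in V(I^+)$ and $x^-\in V(I^-)$.

Define an equivariant map on $E$ by $\xi(\gamma c^\pm)=\rho(\gamma)x^\pm$. Since $\xi(\delta_jc^\pm)\in V(\delta_jI^\pm)$, it is positive on the endpoints of $\lambda_1,\dots,\lambda_{m+1}$. Lemma~\ref{lemTree} shows that it is positive.
\end{proof}

\begin{propo}\label{propUniv}
For every $k\geq3$ there are $\gamma_1,\dots,\gamma_k\in\Gamma$ with the following property. For every $\F$, every positive $\rho\colon\Gamma\to G(\F)$ and every $x\in\Fl(\F)$, all but at most $2\cdot3^\nu$ of the flags $\rho(\gamma_i)x$ pass the test.
\end{propo}

\begin{proof}
Choose $I$ as in \eqref{eqPass}, with endpoints in $E$. Choose cyclically ordered points $q_1,\dots,q_k\in E$, and let $J_i$ be the closed arc with endpoints $q_i,q_{i+1}$ that contains the other $q_j$. There is a $\gamma_i\in\Gamma$ with $\gamma_iJ_i\subset I$: take a high power of an element with repelling point outside $J_i$ and attracting point interior to $I$.

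A positive $\rho$ has an equivariant positive map on $E$. By Theorem~\ref{thmC}, $x\in V(J_i)$ for all but at most $2\cdot3^\nu$ indices $i$. For those indices, $\rho(\gamma_i)x\in V(\gamma_iJ_i)\subseteq V(I)$, and \eqref{eqPass} applies.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{secMain}

Let $K\supseteq\R$ be a field and $\omega$ an ordering of $K$. We say that $\rho\colon\Gamma\to G(K)$ is \emph{positive at} $\omega$ if it is positive as a representation into $G(K_\omega)$.

\begin{lem}\label{lemOrderings}
Let $\Psi$ be a non-empty finite set of orderings of $K$ at which $\rho$ is positive. Then there are at most $(16g+2)\nu$ elements $\varphi_j\in K^\times$ such that:
\begin{enumerate}
\item every $\varphi_j$ is positive at every ordering in $\Psi$;
\item $\rho$ is positive at every ordering of $K$ at which all $\varphi_j$ are positive.
\end{enumerate}
\end{lem}

\begin{proof}
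Apply Proposition~\ref{propUniv} to the flag $a$, with $k>2\cdot3^\nu|\Psi|$. This yields one $\gamma\in\Gamma$ such that the tuple $(\rho(t\gamma)a)_{t\in T}$, which is defined over $K$, is positive at every ordering in $\Psi$.

Move its first flag to $a$ by an element of $\rho(\Gamma)$. The other flags are transverse to $a$, so we obtain increments $u_1,\dots,u_{|T|-2}\in U(K)$. By Lemma~\ref{lemSigns}, $\chi_\alpha(u_1)\neq0$ for $\alpha\in\Theta$. After applying an element of $A(K)$, we may assume that $\chi_\alpha(u_1)=1$ for all $\alpha\in\Theta$.

At any ordering $\omega$, the tuple is now positive if and only if all $u_i$ lie in $N_{K_\omega}$, again by Lemma~\ref{lemSigns}. As $\Psi\neq\emptyset$, Proposition~\ref{propSylv} shows that $u_i\in U^\circ(K)$. The elements $t_j(u_i)\in K^\times$ then satisfy (1), and they satisfy (2) by Proposition~\ref{propTest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
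Proposition~\ref{propTest} gives (2)$\Leftrightarrow$(3). Since (3) is a first-order condition that defines $\Pos$ over $\R$, it defines $\Pos_\F$ over $\F$. This gives (1)$\Leftrightarrow$(3). Proposition~\ref{propUniv} with $k=2\cdot3^\nu+1$ gives (2)$\Rightarrow$(4), and (4)$\Rightarrow$(3) is clear.

For (5), we apply Theorem~\ref{thmBS}(2) to the union of components $\Pos$ of $\Hom(\Gamma,G(\R))$. Let $Y$ be an irreducible algebraic subset and $K=\R(Y)$. The generic point of $Y$ is a representation $\rho\colon\Gamma\to G(K)$. By (1)$\Leftrightarrow$(2), an ordering of $K$ lies in $\Pos$ exactly when $\rho$ is positive at it.

Let $\Phi$ be a fan of $K$, and suppose that the set $\Psi$ of its orderings lying in $\Pos$ is non-empty. By Lemma~\ref{lemOrderings}, $\Psi$ is the subset of $\Phi$ on which all $\varphi_j$ are positive. It is thus an affine subspace of codimension at most $s=(16g+2)\nu$. We obtain $\Pos=\{f_1>0,\dots,f_s>0\}$, and (1)$\Leftrightarrow$(5) follows by taking $\F$-extensions.
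\end{proof}

\section{The number of inequalities for Hitchin components}\label{secHit}

In this section $G$ is split and $\Theta=\Delta$. Then $A$ is a maximal torus, of dimension $r=|\Delta|$, and $d=(2g-2)(2\nu+r)$. The next lemma is the computation of \cite[Section~6]{Fla}, written for general $G$.

\begin{lem}\label{lemLox}
Let $\xi\colon E\to\Fl(\F)$ be positive and $\rho$-equivariant, and let $\gamma$ be conjugate to $c^{\pm1}$. If $(\xi(\gamma^+),\xi(\gamma^-))=(a,b)$, then $h=\rho(\gamma)$ lies in $A(\F)$ and $\alpha(h)>1$ for all $\alpha\in\Delta$.
\end{lem}

\begin{proof}
The stabilizer of $(a,b)$ is $A$. Let $q\in E\setminus\{\gamma^\pm\}$, and write $\xi(q)=ub$. The quadruple $(a,b,ub,huh^{-1}b)$ is positive. By Lemma~\ref{lemSigns}, $\chi_\alpha(u)$ and $\chi_\alpha(u^{-1}huh^{-1})=(\alpha(h)-1)\chi_\alpha(u)$ have the same non-zero sign.
\end{proof}

In particular, the centralizer of $h$ is $A$. Over $\F[\sqrt{-1}]$, the fixed flags of $h$ are the Weyl group translates of $a$, so they are finite in number and defined over $\F$. The lemma also determines $\xi$ from $\rho$. Over $\R$, the flag $\xi(\gamma^+)$ is the attracting flag of $\rho(\gamma)$.

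\subsection{Invariant inequalities}
Let $\pi\colon\Hom(\Gamma,G)\to X$ be the affine quotient by conjugation, and put $C=\pi(\Pos)\subset X(\R)$. Fix a conjugate $c'$ of $c$ with a different axis.

Hitchin representations have closed orbits \cite{Hit,FTWZ}. Their centralizer in $G(\C)$ is trivial. Indeed, it fixes the positive triple $(\xi(c^+),\xi(c^-),\xi(c'^+))$, and an element of $A$ that fixes $ub$ with all $\chi_\alpha(u)\neq0$ is trivial.

By Luna's slice theorem \cite{Lun}, $\pi$ is therefore a principal $G$-bundle over a neighbourhood of $C$. It follows that $C$ is open in $X(\R)$ and that $\Pos$ is the real preimage of $C$. The set $C$ is also closed, since $\pi$ sends closed $G(\R)$-invariant sets to closed sets \cite{RS}. It has dimension $d$ by \cite{Hit}.

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
We apply Theorem~\ref{thmBS}(2) to $C\subset X(\R)$ with $s=d$. Let $Y\subseteq X(\R)$ be irreducible, with function field $K$ and generic point $y$. Let $\Phi$ be a fan of $K$, and suppose that the set $\Psi$ of its orderings lying in $C$ is non-empty. Then $\dim Y\leq d$, so $|\Phi|\leq2^d$. It remains to show that $\Psi$ is an affine subspace of $\Phi$.

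Call $(\rho,u)\in\Hom(\Gamma,G)\times U$ a \emph{normalized lift} if
\begin{itemize}
\item $\pi(\rho)=y$;
\item $\rho(c)$ fixes $a$ and $b$, and $\rho(c')$ fixes $ub$;
\item $\chi_\alpha(u)=1$ for all $\alpha\in\Delta$.
\end{itemize}
These equations are defined over $K$.

Let $\omega\in\Psi$, and choose a positive $\rho_\omega\colon\Gamma\to G(K_\omega)$ with $\pi(\rho_\omega)=y$. Normalizing its triple $(\xi(c^+),\xi(c^-),\xi(c'^+))$ gives a normalized lift. Conversely, any normalized lift $(\rho,u)$ over $K_\omega[\sqrt{-1}]$ has $\rho=h\rho_\omega h^{-1}$ for some $h$. Each of the flags $h^{-1}a$, $h^{-1}b$, $h^{-1}ub$ is fixed by $\rho_\omega(c)$ or by $\rho_\omega(c')$. By Lemma~\ref{lemLox}, there are finitely many such flags and all are defined over $K_\omega$. Because $\chi_\alpha(u)=1$, this triple of flags determines $h$ and $u$. Hence there are finitely many normalized lifts. Each is fixed by complex conjugation, as is its $h$, so each is defined over $K_\omega$ and positive.

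Let $K'$ be the finite extension of $K$ generated by one normalized lift $(\rho,u)$. We have shown that for $\omega\in\Psi$, every $K$-embedding of $K'$ in $K_\omega[\sqrt{-1}]$ lands in $K_\omega$ and makes $\rho$ positive. Apply Lemma~\ref{lemOrderings} to the finite set of all extensions to $K'$ of orderings in $\Psi$. With the resulting $\varphi_j\in K'$, consider the quadratic forms over $K$ given by
\[ q_j(z)=\operatorname{Tr}_{K'/K}(\varphi_jz^2),\qquad z\in K'. \]
The form $q_j$ is positive definite at an ordering $\omega$ of $K$ exactly when every embedding of $K'$ in $K_\omega[\sqrt{-1}]$ is real and makes $\varphi_j$ positive. So all $q_j$ are positive definite at every $\omega\in\Psi$. Conversely, if they are all positive definite at $\omega$, then $\rho$ is positive at an extension of $\omega$, and $\omega$ lies in $C$.

After diagonalizing the $q_j$, we see that $\Psi$ is cut out in $\Phi$ by the positivity of finitely many elements of $K$. It is therefore an affine subspace. Thus $C$ is defined in $X(\R)$ by $d$ inequalities, and we pull them back by $\pi$.
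\end{proof}

\subsection{A family of representations parametrized by a torus}
For the lower bound we need two standard facts \cite{Lus,FZ}. Let $\alpha_1,\dots,\alpha_\nu$ be the simple roots of a reduced expression of the longest Weyl group element, and let $w_0\in G(\R)$ represent that element. The map
\[ \theta\mapsto u(\theta)=\exp(\theta_1e_{\alpha_1})\cdots\exp(\theta_\nu e_{\alpha_\nu}) \]
embeds $\mathbb G_m^\nu$ in $\{u\in U\mid ub\in\Omega_b\}$, and it sends $\R_{>0}^\nu$ onto $N$.

We keep the notation of Section~\ref{ssCut}. Let $R$ be the region containing $Q$, and let $p_j$ be the attracting endpoint of $\lambda_j$, for $j\in\Z/m\Z$. The stabilizer $\Pi$ of $R$ is free on elements $\eta_1,\dots,\eta_{2g-1}$ that pair the seams of $Q$. Each $\eta_i$ sends a pair $(p_j,p_{j+1})$ to a pair $(p_{j'+1},p_{j'})$.

Choose axes $\lambda_{j_1},\lambda_{j_2}$ of $Q$ that project to the two different boundary components of $R/\Pi$. Let $c_1,c_2\in\Pi$ be the conjugates of $c$ with these axes. If $\eta_0\in\Gamma$ sends $\lambda_{j_1}$ to $\lambda_{j_2}$, then
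\[ \Gamma=\langle\Pi,\eta_0\mid\eta_0c_1\eta_0^{-1}=c_2\rangle. \]

\smallskip
\emph{Representations of $\Pi$.} Consider the split torus
\[ \X=(\mathbb G_m^\nu)^{m-2}\times A^{2g-1},\qquad \dim\X=(4g-4)\nu+(2g-1)r=d+r. \]
To a point $z=(\theta^1,\dots,\theta^{m-2};h_1,\dots,h_{2g-1})$ of $\X$ we attach the flags
\[ x_1=a,\qquad x_2=b,\qquad x_{j+2}=u(\theta^1)\cdots u(\theta^j)b. \]
Cyclically consecutive flags are transverse, and each $x_j$ is the image of $a$ under an element depending regularly on the $\theta$'s. So there are $k_j\in G$, depending regularly on the $\theta$'s, with $(x_j,x_{j+1})=k_j(a,b)$.

With $j,j'$ attached to $\eta_i$ as above, define $\rho_z\colon\Pi\to G$ by
\[ \rho_z(\eta_i)=k_{j'}w_0h_ik_j^{-1}. \]
This element sends $(x_j,x_{j+1})$ to $(x_{j'+1},x_{j'})$. Following an axis from seam to seam, we see that $p_j\mapsto x_j$ extends to a $\rho_z$-equivariant map on the attracting endpoints of the axes of $R$. In particular, $\rho_z(c_i)$ fixes $x_{j_i}$ for $i=1,2$.

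Let $\mu_i(z)\in A$ be the diagonal part of $k_{j_i}^{-1}\rho_z(c_i)k_{j_i}\in P$. As a regular map between tori, $\mu_i$ is a constant times a homomorphism $\mu_i'$. Let $\X_0$ be the identity component of $\{\mu_1'=\mu_2'\}$. It is a split torus of dimension at least $d$.

\smallskip
\emph{Extension to $\Gamma$.} Every Hitchin representation can be conjugated so that it restricts to some $\rho_z$, with $z$ real and $x_j=\xi(p_j)$. By Lemma~\ref{lemLox}, such a $z$ satisfies $\mu_1(z)=\mu_2(z)$. Let $z_0$ arise in this way from a Fuchsian representation $\rho_0$, that is, from a hyperbolic structure on $S$ composed with the principal homomorphism $\PGL(2)\to G$.

On $z_0\X_0$ we have $\mu_1=\mu_2=:\mu$. Wherever no root takes the value $1$ on $\mu(z)$, there are unique $b_i\in k_{j_i}U$ with $\rho_z(c_i)=b_i\mu(z)b_i^{-1}$, and they depend regularly on $z$. For $h\in A$, extend $\rho_z$ to a representation $\rho_{z,h}$ of $\Gamma$ by
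\[ \rho_{z,h}(\eta_0)=b_2hb_1^{-1}. \]
Since $\mu(z_0)$ has centralizer $A$, we have $\rho_0=\rho_{z_0,h_0}$ for some $h_0\in A(\R)$. Using $(z_0,h_0)$ as origin, we obtain a rational map to $\Hom(\Gamma,G)$ from the split torus
\[ \T=\X_0\times A,\qquad e:=\dim\T\geq d+r. \]

\smallskip
\emph{A direction to infinity.} Let $z_1$ arise from a Fuchsian representation in which $c$ is longer than in $\rho_0$. The vector $\log|z_1|-\log|z_0|$ is tangent to $\X_0$, and every function $\log|\alpha\circ\mu|$, $\alpha\in\Delta$, increases strictly in its direction. This is an open condition on the direction. So we can choose $v\in\operatorname{Lie}\T(\R)$ along which all these functions increase, and such that distinct characters of $\T$ have distinct derivatives along $v$.

Let $\T[2]\cong\{\pm1\}^e$ be the $2$-torsion subgroup. For $\varepsilon\in\T[2]$ and $\tau\geq0$, let $\rho^{\varepsilon,\tau}$ be the representation with parameter $(z_0,h_0)\,\varepsilon\exp(\tau v)$. It is defined and real, because $|\alpha(\mu)|>1$ for all $\alpha\in\Delta$ at this parameter.

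\begin{propo}\label{propCount}
For every $\tau\geq0$, the representation $\rho^{1,\tau}$ is positive, and at most $2^r$ of the representations $\rho^{\varepsilon,\tau}$ are positive.
\end{propo}

\begin{proof}
The path $\tau\mapsto\rho^{1,\tau}$ starts at $\rho_0$, so it stays in $\Pos$.

Fix $\tau$, and suppose that $\rho=\rho^{\varepsilon,\tau}$ is positive, with limit map $\xi$. As $|\alpha(\mu)|>1$ for all $\alpha\in\Delta$, the flag $x_{j_i}$ is the attracting flag of $\rho(c_i)$. By equivariance, $x_j=\xi(p_j)$ for all $j$. So $(x_1,\dots,x_m)$ is positive, and all $u(\theta^j)$ lie in one of the $2^r$ positive semigroups. This semigroup is conjugate to $N$ under $A(\R)$. By the injectivity of $\theta\mapsto u(\theta)$, it determines the signs of all coordinates of the $\theta^j$. Their absolute values depend only on $\tau$.

It remains to show that two positive members $\rho,\rho'$ with the same $\tau$ and the same $\theta$'s have the same parameter. They have the same $x_j$ and the same $k_j$. The element $\eta_i$ moves $Q$ to the other side of one of its seams. Hence both $\rho(\eta_i)$ and $\rho'(\eta_i)$ send the diamond with extremities $x_j,x_{j+1}$ containing the other $x_l$ to the same diamond: the one with extremities $x_{j'},x_{j'+1}$ opposite to that containing the other $x_l$. So $h_i^{-1}h_i'$ preserves a diamond with extremities $a,b$. By Lemma~\ref{lemSigns}, all simple roots are positive on it. It also has order at most two, so it is trivial.

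Thus $\rho$ and $\rho'$ agree on $\Pi$, and their limit maps agree on the endpoints of the axes of $R$. The element $\eta_0$ sends the side of $\lambda_{j_1}$ containing $R$ to the side of $\lambda_{j_2}$ not containing $R$. So $\rho(\eta_0)^{-1}\rho'(\eta_0)=b_1h^{-1}h'b_1^{-1}$ preserves a diamond with extremities $b_1a,b_1b$. As before, $h=h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
Suppose that membership in $\Pos$ depends only on the signs of $f_1,\dots,f_s$. Each $f_j$ pulls back to a rational function on $\T$. If this function is not identically zero, write it as a quotient of Laurent polynomials. By the choice of $v$, one monomial dominates in the numerator and one in the denominator along the rays $\varepsilon\exp(\tau v)$. Hence there is a character $\psi_j\colon\T[2]\to\{\pm1\}$ such that
\[ \operatorname{sign}f_j(\rho^{\varepsilon,\tau})=\psi_j(\varepsilon)\operatorname{sign}f_j(\rho^{1,\tau}) \]
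for all $\varepsilon$ and all large $\tau$. If the function is identically zero, this holds with $\psi_j=1$.

The common kernel of the $\psi_j$ has at least $2^{e-s}$ elements. For $\varepsilon$ in this kernel and $\tau$ large, $\rho^{\varepsilon,\tau}$ is positive, because $\rho^{1,\tau}$ is. Proposition~\ref{propCount} gives $e-s\leq r$. Therefore $s\geq e-r\geq d$.
\end{proof}

\section{Proof of Corollary~\ref{corConvex}}\label{secApp}

For $G=\PGL(n)$, a tuple of flags is positive if and only if it is in general position and the triple and double ratios attached to a triangulation are positive \cite[Section~9]{FG}. We use the conventions of \cite[Sections 4 and 5]{Fla}.

\begin{proof}[Proof of Corollary~\ref{corConvex}]
Let $\zeta\colon D\to\mathbb P(\F^n)$ be equivariant and convex. Choose an arc $I$ around $o$ such that the arcs $tI$, $t\in T$, are disjoint. Choose points $q_1,\dots,q_n\in D$ in this order in $I$, and let $x$ be the flag with
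\[ x^{(i)}=\zeta(q_1)+\dots+\zeta(q_i). \]
Lift the $n|T|$ lines $\zeta(tq_i)$ as in the definition of convexity. The flags $\rho(t)x$ are spanned by consecutive disjoint blocks of these vectors, so they are in general position.

Take four of the flags $x_1,x_2,x_3,x_4$ in order, and write $x_j^i$ for the wedge product of the first $i$ vectors of the block of $x_j$. A triple ratio of $(x_1,x_2,x_3)$ is a product of three quotients of ordered determinants, so it is positive. The double ratios of the quadruple are
\[ -\frac{x_1^{i}\wedge x_3^{n-i-1}\wedge x_2^{1}}{x_1^{i}\wedge x_3^{n-i-1}\wedge x_4^{1}}\cdot\frac{x_1^{i-1}\wedge x_3^{n-i}\wedge x_4^{1}}{x_1^{i-1}\wedge x_3^{n-i}\wedge x_2^{1}}. \]
Moving $x_2^1$ into its ordered position in both factors contributes the sign $(-1)^{n-i-1}(-1)^{n-i}=-1$. So these ratios are positive as well. Thus $x$ passes the test, and $\rho$ is positive by Proposition~\ref{propTest}.

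Conversely, let $\rho$ be a real Hitchin representation. By \cite[Theorem~1.4]{Lab}, the curve $\xi^{(1)}$ is continuous, and its values at any $n$ distinct points span $\R^n$. Lifting it continuously over an arc shows that it is convex. By Lemma~\ref{lemLox}, the flag $\xi(q)$ depends semi-algebraically on $\rho\in\Pos$ for each $q\in E$. So the convexity of $\xi^{(1)}$ on each finite subset of $E$ transfers to $\Pos_\F$. By Theorem~\ref{thmA}, this is the set of all positive representations over $\F$.
\end{proof}

\end{document}
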